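\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\setlist[enumerate]{label=$(\roman*)$}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Cc{\mathcal{C}}
\def\Fc{\mathcal{F}}
\def\Lc{\mathcal{L}}
\def\Sc{\mathcal{S}}
\def\drm{\mathrm{d}}
\def\erm{\mathrm{e}}
\def\eps{\varepsilon}

\title{Two consumers are worth a continuum:\\ moral hazard with a hidden common noise in finite pools}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study moral hazard for a finite pool of consumers exposed to a common noise, which they observe but on which their producer cannot contract. No consumer sees the meter of another. \'Elie, Hubert, Mastrolia and Possama\"i showed that a continuum of consumers makes up for the missing noise. We prove that two consumers already do. In a general path--dependent model with drift and volatility control, the value per consumer of a risk--neutral producer, over all measurable contracts and exact Nash equilibria, is the same for every $N\ge2$ and equals the mean--field value. In the linear demand response model, a single bounded anonymous contract comes within any prescribed distance of this value, for all $N$ and in every equilibrium. Without volatility control the equality fails. In the Holmstr\"om--Milgrom model, the loss is of exact order $1/N$ in the size of the pool, and of exact order $\log T$ in the horizon. Linear relative performance contracts lose an amount of order $T/N$, and are never optimal.
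\end{abstract}

\section{Introduction}

An electricity producer who pays her customers for lowering and smoothing their consumption must tell their efforts apart from the weather. A\"id, Possama\"i and Touzi \cite{APT} modelled such a demand response programme as a moral hazard problem in continuous time. A Principal (\emph{she}) faces one Agent (\emph{he}), who controls the drift and the volatility of his consumption. \'Elie, Hubert, Mastrolia and Possama\"i \cite{EHMP} replaced this Agent by a continuum of consumers, all exposed to a common noise on which no contract may be written. They found that the conditional law of the population's consumption is a perfect substitute for this noise. In their calibration, using it raises the utility of a risk--neutral producer by up to $50\%$.

\medskip
Actual pools are finite, and the passage from $N$ consumers to a continuum is only heuristic in \cite{EHMP}. The theory of relative performance evaluation, developed by Holmstr\"om \cite{H82}, Green and Stokey \cite{GS} and Holmstr\"om and Milgrom \cite{HM90}, suggests comparing each consumer with the average of the others. This leaves a sampling error, whose cost is of order $1/N$. In continuous time, finite pools were studied under drift control by Koo, Shim and Sung \cite{KSS} and by \'Elie and Possama\"i \cite{EP}. Convergence to a mean--field problem was proved in an example by \'Elie, Mastrolia and Possama\"i \cite{EMP}. Djete \cite{D} proved it for interacting Agents with common noise, for approximate equilibria and for contracts whose individual part is Markovian. His method does not allow volatility control. The general theory of volatility control \cite{CPT,CH,CHPT} is written for one Agent. We know of no result for a finite pool in the model of \cite{EHMP}.

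\medskip
We treat this problem under the information structure suggested by \cite{EHMP}. Each consumer observes the weather and his own meter, while the other meters are confidential. The producer observes all the meters, but not the weather. We allow arbitrary measurable contracts and ask for exact Nash equilibria. Our results are the following.
\begin{itemize}
\item \emph{With volatility control, there is no finite--size error at all} (Theorem \ref{thm:main}). The value per consumer of a risk--neutral producer satisfies $V_2=V_3=\dots=V_\infty=V^\circ$. Here $V_\infty$ is the mean--field value, and $V^\circ$ is the value when the weather is contractible. The coefficients may be path--dependent, and the exposure to the weather may itself be controlled.
\item \emph{This does not rest on a favourable choice of equilibrium} (Theorem \ref{thm:game} and Proposition \ref{prop:linear}). Any bounded contract on the weather can be imitated by an anonymous contract on the meters. The resulting game is solved by three rounds of elimination of strategies that are never best responses.
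\item \emph{Without volatility control, the loss is positive but much smaller than the classical one over long horizons} (Theorem \ref{thm:drift}). In the model of Holmstr\"om and Milgrom \cite{HM87} with a common noise,
\[
c\,\frac{\log(1+T)}{N}\le V^\circ-V_N\le C\min\Big\{\frac TN,\ \log(1+T)\Big\}.
\]
Linear contracts lose an amount of order $T/N$, and are strictly suboptimal for every $T$ and every $N\geq 2$. The logarithmic loss is achieved by an explicit quadratic contract, in which the others' output sets the \emph{slope} of a consumer's payment and not its reference level.
\end{itemize}
For a risk--averse producer we also prove convergence as $N\to\infty$ (Proposition \ref{prop:averse}).

\medskip
The first two results build on known ideas from mechanism design. Information shared by several Agents can be extracted by cross--reports (Maskin \cite{Maskin}) or by bets (Cr\'emer and McLean \cite{CM}). Mookherjee \cite{Moo} pointed out that multi--agent contracts may have unwanted equilibria, and Ma \cite{Ma} removed them with messages. Scoring a report against a peer's signal is the peer prediction method of Miller, Resnick and Zeckhauser \cite{MRZ}. Rare tests appear in Rahman \cite{Rahman}, and small scores that start an iterated elimination in Abreu and Matsushima \cite{AM}. That quadratic variation can be dictated by a contract is the point of \cite{CH,CHPT}. Our model has no messages and no lotteries. We show that the volatility of consumption can carry the former, that its rare excursions can replace the latter, and that both leave the dynamic incentives exactly as they were. The third result uses no messages of any kind. It is related to the use of rare events by Mirrlees \cite{Mir}, and to the observation of Hellwig and Schmidt \cite{HS} that linearity depends on who observes what.

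\medskip
Section \ref{sec:model} sets up the problem. Section \ref{sec:agent} constructs the contracts and solves the consumers' game, and Section \ref{sec:principal} solves the producer's problem. Section \ref{sec:drift} deals with pure drift control, and Section \ref{sec:averse} with a risk--averse producer. Section \ref{sec:conclusion} discusses the limits of the results. The remaining proofs are in the Appendix.

\medskip
{\bf Notations.} We write $\Cc$ for the space of continuous real paths on $[0,T]$, $\Cc_0$ for those starting at $0$, and $\mathcal P(\Cc)$ for the probability measures on $\Cc$. A path stopped at time $t$ is $x_{\cdot\wedge t}$. The stochastic exponential is $\mathcal E$, and $z^-:=\max(-z,0)$. Constants $C$ may change from line to line.

\section{Problem formulation}\label{sec:model}

\subsection{Informal description}

Consumer $i$ chooses an effort $\nu^i$ in a Polish space $U$, at cost $c(t,X^i,\nu^i_t)$ per unit of time. His meter reads
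\[
\drm X^i_t=b(t,X^i,\nu^i_t)\drm t+\Sigma^{1/2}(t,X^i,\nu^i_t)\drm W^i_t+\sigma^\circ(t,X^i,\nu^i_t)\drm W^\circ_t,\qquad X^i_0=x_0.
\]
The Brownian motions $W^\circ,W^1,\dots,W^N$ are independent, and $W^\circ$ is the weather. The functions $b,\Sigma,\sigma^\circ,c$ are real, bounded, Borel and non--anticipative, and $\inf\Sigma>0$. In \cite{EHMP} a consumer also enjoys a comfort $\int_0^Tf(X_t)\drm t$. The producer can compute this quantity, so we include it in the payment and correct her payoff accordingly.

\subsection{Theoretical formulation}

Let $\Omega:=\Cc\times\Cc_0$, with canonical process $(X,W^\circ)$ and canonical filtration $(\Fc_t)$. We use a weak formulation, as in \cite{CPT}.

\begin{definition}
A \emph{strategy} is a predictable $U$--valued process $\nu$, together with a probability $\P$ on $\Omega$ under which $X_0=x_0$, $W^\circ$ is an $(\Fc_t)$--Brownian motion, and
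\[
M:=X-x_0-\int_0^\cdot b(t,X,\nu_t)\drm t-\int_0^\cdot\sigma^\circ(t,X,\nu_t)\drm W^\circ_t
\]
is a martingale with $\drm\langle M\rangle_t=\Sigma(t,X,\nu_t)\drm t$ and $\langle M,W^\circ\rangle=0$.
\end{definition}

We denote a strategy by $\P$ alone, identify controls which coincide $\drm t\otimes\P$--a.e., and set $C_t:=\int_0^tc(s,X,\nu_s)\drm s$. Two strategies \emph{agree up to} a stopping time $\tau$ if their laws coincide on $\Fc_\tau$ and their controls coincide before $\tau$.

Let $\P(\drm x|w)$ be the conditional law of $X$ given $W^\circ=w$. Since $W^\circ$ is an $(\Fc_t)$--Brownian motion, the conditional law of $X_{\cdot\wedge t}$ depends on $w_{\cdot\wedge t}$ only. Meters are private, so consumers are independent given the weather. Under a profile $(\P^1,\dots,\P^N)$, the law of $(W^\circ,X^1,\dots,X^N)$ is therefore
\[
\mathbb W(\drm w)\,\P^1(\drm x^1|w)\cdots\P^N(\drm x^N|w),
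\]
where $\mathbb W$ is the Wiener measure.

Let $S:=\Sigma+(\sigma^\circ)^2$. Upper limits of dyadic quadratic sums, and then of difference quotients, give Borel functionals $\langle x\rangle_t$ and $\widehat S_t(x)$. Under every strategy, $\langle X\rangle$ is the quadratic variation of $X$, and $\widehat S_t(X)=S(t,X,\nu_t)$ a.e. Except in Section \ref{sec:drift}, we assume that consumers can rest, and that they have some control of their volatility.

\begin{assumption}\label{ass}
There are $u_0,u_1\in U$ such that, for all $(t,x)$,
\begin{enumerate}
\item $c(t,x,u)>c(t,x,u_0)$ for $u\neq u_0$, and $\sigma^\circ(t,x,u_0)$ is a constant $\sigma^\circ_0\ne0$;
\item $S(t,x,u_1)\ne S(t,x,u_0)$, and $u_1$ minimises $c(t,x,\cdot)$ on $\{u:S(t,x,u)=S(t,x,u_1)\}$;
\item at $u_0$ and $u_1$, the functions $b,\Sigma^{1/2},\sigma^\circ$ are Lipschitz in $x$ for the supremum norm, uniformly in $t$.
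\end{enumerate}
\end{assumption}

\subsection{Definition of a contract}

All contracts are Borel maps with values in $[-\infty,\infty)$. A \emph{contract for $N$ consumers} is a family of payments $\xi^i(X^1,\dots,X^N)$, $i=1,\dots,N$. An \emph{anonymous contract} is a map $\xi$ on $\Cc\times\mathcal P(\Cc)$. In a finite pool it pays
\[
\xi^i=\xi(X^i,\mu^{-i}),\qquad\mu^{-i}:=\frac1{N-1}\sum_{j\ne i}\delta_{X^j}.
\]
In a continuum, $\mu^{-i}$ is replaced by the conditional law of the others' consumption, as in \cite{EHMP}. Finally, a \emph{weather contract} is a payment $\xi^\circ(X,W^\circ)$ to one consumer. Weather contracts are not available to the producer, and serve as a benchmark.

\subsection{Definition of an equilibrium}

Consumers have exponential utility with risk aversion $R>0$. Under a weather contract, a consumer maximises
\[
J^\circ(\xi^\circ,\P):=-\E^\P\big[\erm^{-R(\xi^\circ-C_T)}\big].
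\]
His \emph{certainty equivalent} is $-R^{-1}\log(-J^\circ)$. In a finite pool, an \emph{equilibrium} is a profile in which each $\P^i$ maximises $-\E[\exp(-R(\xi^i-C^i_T))]$, the other strategies being fixed. For $N=\infty$, an equilibrium of an anonymous contract $\xi$ is a strategy $\P$ which is a best response to the weather contract $(x,w)\mapsto\xi(x,\P(\cdot|w))$. An equilibrium, or a best response to a weather contract, is \emph{admissible} if the payments are integrable and all certainty equivalents are at least the reservation level $y_0\in\R$.

\subsection{The Producer}

From a consumer with meter $x$, the producer receives
\[
G(x):=-\int_0^Tg(t,x)\drm t-\frac\theta2\langle x\rangle_T,
\]
where $\theta\ge0$ and $g$ is Borel and non--anticipative, with $|g(t,x)|\le C(1+\|x\|_\infty)$. Until Section \ref{sec:averse} she is risk--neutral. We set
\[
V_N:=\sup\frac1N\sum_{i=1}^N\E\big[G(X^i)-\xi^i\big],
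\]
the supremum being over all contracts and their admissible equilibria. The value $V_\infty$ is defined in the same way for the continuum, and $V^\circ$ for one consumer with weather contracts.

\section{Agent's problem}\label{sec:agent}

\subsection{Intuition}

The producer would like to use a weather contract $\xi^\circ$, and her customers know the weather. By switching between two levels of volatility shortly before $T$, a consumer can write any sequence of bits on his meter. She can thus pay each consumer according to $\xi^\circ$, evaluated at the weather reported by the others.

The difficulty is to make the reports truthful. If they were only compared with each other, any common lie would be an equilibrium. If they were compared with the meters, a consumer who is expected to shirk would bias his neighbours' reports. We therefore release a consumer from all effort after a rare event. From then on his behaviour is known, and his meter is an unbiased, though noisy, weather station. Reports are scored against such meters only.

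\subsection{Reporting contracts}

Fix a weather contract $\xi^\circ$ with a best response $\P^\star$ whose certainty equivalent $y$ is finite. Fix also $T_1\in(0,T)$, $L>0$ and $\eps\in(0,1)$.

\medskip
\emph{The release time.} Let
\[
\tau(x):=\min\Big(\{T_1\}\cup\big\{T_1/m:\ m\in\{1,2,\dots\},\ x_{T_1/m}>mL\big\}\Big).
\]
The second set is finite, because $x$ is bounded. Hence $\tau$ is a stopping time, and $\tau=T_1$ unless $\sup_tx_t>L$. At time $\tau$, the weather contract can be settled without changing the earlier incentives.

\begin{lemma}\label{lem:stop}
There is an $\Fc_\tau$--measurable $Y:\Omega\to[-\infty,\infty)$ with the following property. To every strategy $\P$ corresponds a strategy $\P'$, which agrees with $\P$ up to $\tau$ and depends only on $\P$ up to $\tau$, such that
\begin{equation}\label{eq:stop}
-\E^\P\big[\erm^{-R(Y-C_\tau)}\big]=J^\circ(\xi^\circ,\P').
\end{equation}
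Moreover $(\P^\star)'=\P^\star$, $\|Y\|_\infty\le\|\xi^\circ\|_\infty+T\|c\|_\infty$, and
\begin{equation}\label{eq:Y}
\erm^{-RY}=\E^{\P^\star}\big[\erm^{-R(\xi^\circ-C_T+C_\tau)}\big|\Fc_\tau\big],\quad\P^\star\text{--a.s.}
\end{equation}
\end{lemma}

The proof is in Appendix \ref{app:stop}. Note that $Y(x,w)$ depends on $w$ only through $w_{\cdot\wedge T_1}$.

\medskip
\emph{The report.} Split $(T_1,T)$ into consecutive intervals $E_1,E_2,\dots$ of positive length. The $m$--th bit of a path $x$ is $1$ if $\widehat S_t(x)=S(t,x,u_1)$ for a.e.\ $t\in E_m$, and $0$ otherwise. Fix a Borel isomorphism from $\{0,1\}^{\mathbb N}$ onto the paths of $\Cc_0$ that are constant after $T_1$. Let $\pi(x)$ be the path coded by the bits of $x$. The producer refunds
\[
\widehat C(x):=\int_{\tau(x)}^T\widehat c_t(x)\drm t,\qquad
\widehat c_t(x):=\begin{cases}c(t,x,u_1)&\text{if }t>T_1\text{ and }\widehat S_t(x)=S(t,x,u_1),\\ c(t,x,u_0)&\text{otherwise.}\end{cases}
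\]
By Assumption \ref{ass}, the unrefunded cost $K:=C_T-C_\tau-\widehat C(X)$ is non--negative under every strategy. Call a strategy \emph{compliant} if $K=0$ a.s., and \emph{truthful} if $\pi(X)=W^\circ_{\cdot\wedge T_1}$ a.s. A compliant strategy plays $u_0$ on $[\tau,T_1]$.

Any strategy can be modified after $\tau$ so as to be compliant, and to report any prescribed Borel function of $W^\circ_{\cdot\wedge T_1}$. It suffices to play $u_0$ until $T_1$, and then $u_0$ or $u_1$ on each $E_m$ according to the bit to be sent. The corresponding equation has a strong solution by Assumption \ref{ass}$(iii)$.

\medskip
\emph{The score.} Enumerate the pairs of rationals $0<s_n<t_n<T_1$, $n\geq1$, and set
\[
\Delta_n(x):=x_{t_n}-x_{s_n}-\int_{s_n}^{t_n}b(t,x,u_0)\drm t,\qquad v_n(x):=\int_{s_n}^{t_n}\Sigma(t,x,u_0)\drm t.
\]
The penalty for a report $\widetilde w$, tested on a meter $x$, is
\[
\Lambda(\widetilde w,x):=c_0\sum_{n\ge1}2^{-n}\mathbf 1_{\{\tau(x)\le s_n\}}\bigg(1-\int_0^1\cos\Big(\lambda\big[\Delta_n(x)-\sigma^\circ_0(\widetilde w_{t_n}-\widetilde w_{s_n})\big]\Big)\erm^{\lambda^2v_n(x)/2}\drm\lambda\bigg),
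\]
with $c_0:=(1+\erm^{T\|\Sigma\|_\infty/2})^{-1}$. Thus $|\Lambda|\le1$, $\Lambda$ is continuous in $\widetilde w$, and it depends on $x$ only through $x_{\cdot\wedge T_1}$.

A \emph{conjecture} $q(\drm x|w)$ is a finite convex combination of kernels $\P(\drm x|w)$ of strategies. It is compliant, or truthful, if all these strategies are. Put $\overline\Lambda_q(\widetilde w,w):=\int\Lambda(\widetilde w,x)q(\drm x|w)$. We choose a version which depends on $w$ only through $w_{\cdot\wedge T_1}$.

\begin{lemma}\label{lem:score}
Let $q$ be compliant. For $\mathbb W$--a.e.\ $w$ and every report $\widetilde w$, we have $\overline\Lambda_q(\widetilde w,w)\ge0$, with equality if and only if $\widetilde w=w_{\cdot\wedge T_1}$.
\end{lemma}

The proof is in Appendix \ref{app:score}. Let $\kappa:=\exp(-R\|\xi^\circ\|_\infty-RT\|c\|_\infty)$ if $\xi^\circ$ is bounded, and $\kappa:=1$ otherwise.

\begin{definition}\label{def:report}
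The \emph{reporting contract} built on $(\xi^\circ,\P^\star)$ is the anonymous contract
\[
\xi(x,m):=\widehat C(x)-\frac1R\log\int_\Cc\Big(\erm^{-RY(x,\pi(x'))}+\eps\big(\kappa\wedge\erm^{-RY(x,\pi(x'))}\big)\Lambda(\pi(x),x')\Big)m(\drm x').
\]
\end{definition}

It does not depend on $N$, and it is bounded if $\xi^\circ$ is.

\subsection{Solving the game}

The function $\erm^{-R\xi(x,m)}$ is linear in $m$. Whatever $N\in\{2,3,\dots,\infty\}$, the utility of a consumer who plays $\P$ is therefore a function $J(\P;q)$ of the average $q$ of the others' kernels. Let $\Sc$ be the set of compliant and truthful strategies $\P$ such that $\P'$ is a best response to $\xi^\circ$. By Lemma \ref{lem:stop}, $\Sc$ contains a strategy which agrees with $\P^\star$ up to $\tau$.

\begin{theorem}\label{thm:game}
Consider the reporting contract built on $(\xi^\circ,\P^\star)$.
\begin{enumerate}
\item The set of best responses to any compliant and truthful conjecture is $\Sc$, and they have certainty equivalent $y$. In particular, for each $N\in\{2,\dots,\infty\}$, every profile of strategies in $\Sc$ is an equilibrium.
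\item Let $\xi^\circ$ be bounded. A best response to any conjecture is compliant, and a best response to a compliant conjecture is truthful. Hence $\Sc$ is exactly what survives three rounds of elimination of strategies that are never best responses, and the equilibria are exactly the profiles of strategies in $\Sc$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(i)$ If $q$ is truthful, then $Y(X,\pi(x'))=Y(X,W^\circ)$ for $q(\cdot|W^\circ)$--a.e.\ $x'$. So
\[
J(\P;q)=-\E^\P\Big[\erm^{R(C_\tau+K)}\Big(\erm^{-RY}+\eps\big(\kappa\wedge\erm^{-RY}\big)\overline\Lambda_q(\pi(X),W^\circ)\Big)\Big].
\]
By $K\ge0$, Lemma \ref{lem:score} and \eqref{eq:stop},
\[
J(\P;q)\le-\E^\P\big[\erm^{-R(Y-C_\tau)}\big]=J^\circ(\xi^\circ,\P')\le J^\circ(\xi^\circ,\P^\star).
\]
The last quantity is finite, and both inequalities are equalities if and only if $\P\in\Sc$.

\medskip
$(ii)$ Now $\erm^{-RY}\ge\kappa$ everywhere. For an arbitrary conjecture $q$,
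\[
J(\P;q)=-\E^\P\Big[\erm^{R(C_\tau+K)}\big(F_q+\eps\kappa\overline\Lambda_q(\pi(X),W^\circ)\big)\Big],\qquad F_q:=\int\erm^{-RY(X,\pi(x'))}q(\drm x'|W^\circ).
\]
The inner bracket is at least $(1-\eps)\kappa>0$. Let $\Lambda_q^{\min}(w):=\inf_{\widetilde w}\overline\Lambda_q(\widetilde w,w)$. Then
\begin{equation}\label{eq:Jbar}
J(\P;q)\le-\E^\P\Big[\erm^{RC_\tau}\big(F_q+\eps\kappa\Lambda_q^{\min}(W^\circ)\big)\Big],
\end{equation}
with equality only if $K=0$ and $\pi(X)$ minimises $\overline\Lambda_q(\cdot,W^\circ)$, almost surely.

The right--hand side of \eqref{eq:Jbar} depends only on the law of $(X_{\cdot\wedge\tau},C_\tau,W^\circ)$. This law is unchanged when $\P$ is modified after $\tau$, because the increments of $W^\circ$ after $\tau$ are independent of $\Fc_\tau$. Moreover, the right--hand side is the supremum of $J(\cdot\,;q)$ over such modifications. Indeed, $\overline\Lambda_q$ is continuous in $\widetilde w$, so a nearly minimising report can be picked from a countable dense set, as a Borel function of $W^\circ_{\cdot\wedge T_1}$, and sent compliantly.

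A best response must therefore give equality in \eqref{eq:Jbar}. It is thus compliant. If $q$ is compliant, it is also truthful, by Lemma \ref{lem:score}. The third round of elimination is $(i)$, and an equilibrium strategy survives every round.
\end{proof}

\textbf{Interpretation.} The score has conditional mean zero for a truthful consumer, so it does not distort his earlier efforts. His report enters his own payment only through the score, so he gains nothing by shirking and then lying. Any multiplicity of behaviour before $\tau$ was already present in the one--consumer problem with contract $\xi^\circ$.

\section{Principal's problem}\label{sec:principal}

\subsection{The general case}

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass},
\[
V_2=V_3=\dots=V_\infty=V^\circ.
\]
Suppose in addition that $\xi^\circ$ is a bounded weather contract whose only best response $\P^\star$ is admissible, and let $\eta>0$. Then there is a bounded anonymous contract with the following property. For every $N\in\{2,\dots,\infty\}$ it has an equilibrium, and all its equilibria are admissible and give the producer at least $\E^{\P^\star}[G(X)-\xi^\circ]-\eta$ per consumer.
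\end{theorem}

\begin{proof}
\emph{Upper bound.} The inequality $V_\infty\le V^\circ$ holds by definition. For finite $N$, take a contract and an admissible equilibrium, and define the weather contract
\begin{equation}\label{eq:xibar}
\overline\xi{}^i(x^i,w):=-\frac1R\log\int\erm^{-R\xi^i(x^1,\dots,x^N)}\prod_{j\ne i}\P^j(\drm x^j|w).
\end{equation}
By Fubini's theorem, each strategy of consumer $i$ has the same utility under $\xi^i$ and under $\overline\xi{}^i$. So $\P^i$ is a best response to $\overline\xi{}^i$, with the same certainty equivalent. Jensen's inequality gives $\overline\xi{}^i\le\E[\xi^i|X^i,W^\circ]$, and $\E[\exp(-R\overline\xi{}^i)]$ is finite. Hence $\overline\xi{}^i$ is integrable and $\E[G(X^i)-\xi^i]\le\E[G(X^i)-\overline\xi{}^i]\le V^\circ$.

\medskip
\emph{Lower bound.} Let $(\xi^\circ,\P^\star)$ be admissible, and offer the reporting contract built on it. Take any profile of strategies in $\Sc$ which agree with $\P^\star$ up to $\tau$. By Theorem \ref{thm:game}$(i)$, it is an equilibrium with certainty equivalents $y\ge y_0$. All reports are truthful and $|\Lambda|\le1$, so
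\begin{equation}\label{eq:pay}
\big|\xi^i-\widehat C(X^i)-Y(X^i,W^\circ)\big|\le-R^{-1}\log(1-\eps).
\end{equation}
By \eqref{eq:Y} and Jensen's inequality, $Y\le\E^{\P^\star}[\xi^\circ|\Fc_\tau]+\|c\|_\infty(T-\tau)$. Also $\erm^{-RY}$ is integrable. Thus the payments are integrable and, since $|\widehat C|\le\|c\|_\infty(T-\tau)$,
\[
\E[\xi^i]\le\E^{\P^\star}[\xi^\circ]+2\|c\|_\infty\E^{\P^\star}[T-\tau]-R^{-1}\log(1-\eps).
\]
The part of $G$ accrued before $\tau$ has the same law as under $\P^\star$. The rest is at most $C(T-\tau)(1+\|X\|_\infty)$ in absolute value, and $\|X\|_\infty$ is bounded in $L^2$ uniformly over strategies. Therefore
\[
\E[G(X^i)-\xi^i]\ge\E^{\P^\star}[G(X)-\xi^\circ]-C\,\E^{\P^\star}[T-\tau]^{1/2}+R^{-1}\log(1-\eps),
\]
with $C$ independent of $N,T_1,L,\eps$. Finally $\E^{\P^\star}[T-\tau]\le T-T_1+T\,\P^\star[\sup_tX_t>L]$. Letting $T_1\uparrow T$, $L\uparrow\infty$ and $\eps\downarrow0$ proves the equalities.

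If $\xi^\circ$ is bounded and $\P^\star$ is its only best response, every strategy in $\Sc$ agrees with $\P^\star$ up to $\tau$. By Theorem \ref{thm:game}$(ii)$, the estimate above then applies to every equilibrium.
\end{proof}

\subsection{Application to linear energy value discrepancy}

In the model of \cite{EHMP}, an effort is a pair $(a,\beta)$ in $U=\prod_{k=1}^d[0,\rho^kA_{\max}]\times[B_{\min},1]^d$, with $0<B_{\min}<1$. The exposure $\sigma^\circ>0$ is constant, and
\[
b=-a\cdot\mathbf 1_d,\qquad\Sigma(\beta)=\sum_{k=1}^d(\sigma^k)^2\beta^k,\qquad c(a,\beta)=\sum_{k=1}^d\frac{(a^k)^2}{2\rho^k}+\frac12c_\beta(\beta).
\]
The function $c_\beta$ is smooth, strictly convex, decreasing in each variable, and zero at $\mathbf 1_d$. Assumption \ref{ass} holds with $u_0=(0,\mathbf 1_d)$ and $u_1=(0,\beta_1)$, where $\beta_1$ minimises $c_\beta+p\Sigma$ for a large constant $p$. Theorem \ref{thm:main} thus covers this model for all comfort and production cost functions of linear growth.

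When their difference is linear, $G(X)=\delta\int_0^TX_t\drm t-\frac\theta2\langle X\rangle_T$, and the finite pool is solved in closed form. Let $\overline\rho:=\sum_k\rho^k$ and
\[
h(t,z,\beta):=\overline\rho\,\delta(T-t)(z^-\wedge A_{\max})+\frac{\overline\rho}2(z^-\wedge A_{\max})^2+\frac12c_\beta(\beta)+\frac12(\theta+Rz^2)\Sigma(\beta).
\]

\begin{proposition}\label{prop:linear}
For every $N\in\{2,\dots,\infty\}$,
\[
V_N=-y_0+\delta Tx_0-\frac\theta2(\sigma^\circ)^2T-\int_0^T\min_{z,\beta}h(t,z,\beta)\drm t.
\]
For each $\eta>0$, there is one bounded anonymous contract which, for every such $N$, has an equilibrium, and all of whose equilibria are admissible and give the producer at least $V_N-\eta$.
\end{proposition}

The proof is in Appendix \ref{app:linear}. The right--hand side is the value found for the continuum in \cite[Section 4.2]{EHMP}. The whole gain over classical contracts computed there for a risk--neutral producer is therefore available from two consumers.

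\section{Comparison with classical contracts}\label{sec:drift}

Reporting contracts need volatility control. To see what can be done without it, we turn to the model of \cite{HM87} with a common noise:
\[
\drm X^i_t=a^i_t\drm t+\sigma\drm W^i_t+\sigma^\circ\drm W^\circ_t,\qquad X^i_0=0,\qquad c(a)=\frac{a^2}2,\qquad G(X)=X_T.
\]
Here $\sigma,\sigma^\circ>0$ are constants, efforts are real, and a strategy must satisfy $\E^\P\int_0^Ta_t^2\drm t<\infty$. All other definitions are unchanged.

Under any profile, $(W^\circ,W^1,\dots,W^N)$ is a Brownian motion in the joint filtration. Indeed, for each consumer, the increments of $W^i$ after $t$ are independent of his past and of the whole weather. Given the weather, the consumers are independent, and the laws of their pasts depend only on $W^\circ_{\cdot\wedge t}$.

A contract is \emph{linear} if $\xi^i=y^i+\sum_j\int_0^TZ^{ij}(t)\drm X^j_t$, with deterministic $Z^{ij}$ of bounded variation. Let $V_N^{\rm lin}$ be the value of such contracts, and set
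\[
r:=R\sigma^2,\qquad z^\star:=\frac1{1+r},\qquad\sigma_N^2:=\frac{\sigma^2}{N-1},\qquad\omega_N:=\frac{\sigma_N^2(\sigma^\circ)^2}{\sigma_N^2+(\sigma^\circ)^2}.
\]

\begin{theorem}\label{thm:drift}
We have $V^\circ=V_\infty=z^\star T/2-y_0$. There are constants $c_1,C_1>0$, depending only on $(R,\sigma,\sigma^\circ)$, such that for all $T>0$ and all finite $N\ge2$,
\begin{enumerate}
\item $\displaystyle c_1\frac{\log(1+T)}N\le V^\circ-V_N\le C_1\min\Big\{\frac TN,\ \log(1+T)\Big\}$;
\item $\displaystyle V_N>V_N^{\rm lin}=\frac T{2(1+r+R\omega_N)}-y_0$.
\end{enumerate}
\end{theorem}

The formula for $V^\circ$ and the lower bound in $(i)$ are proved in Appendix \ref{app:lower}. The rest follows from an explicit family of contracts.

\subsection{Slope contracts}

Fix real numbers $z,\lambda,y_1$ and a $C^1$ function $k\ge0$ on $[0,T]$, and let $\Phi(s,t):=\exp(-\int_s^tk_u\drm u)$. Write $\widetilde X^j_t:=X^j_t-zt$, and let $\overline X$ be the average of the $\widetilde X^j$ over $j\ne i$. The producer computes
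\[
\drm\widehat\zeta_t=k_t\big(\drm\overline X_t-\widehat\zeta_t\drm t\big),\quad\widehat\zeta_0=0,\qquad I_s:=\int_s^T\Phi(s,t)\drm\widetilde X^i_t,
\]
and pays consumer $i$
\begin{equation}\label{eq:slope}
\xi^i:=y_1+\int_0^T(z+\widehat\zeta_t)\drm\widetilde X^i_t-\lambda\overline X_T+\frac R2\sigma_N^2\int_0^T(k_sI_s-\lambda)^2\drm s.
\end{equation}
The processes $\widehat\zeta$ and $I$ are defined pathwise by integration by parts. The It\^o integral has a continuous integrand, so it has a Borel version valid under all profiles \cite{Kar}. The contract is anonymous, and it is linear when $k=0$.

\begin{lemma}\label{lem:slope}
Let $\zeta_t:=\sigma^\circ\int_0^tk_s\drm W^\circ_s$. The efforts $a^i=z+\zeta$ form an equilibrium of \eqref{eq:slope}. Each consumer has utility $-\E[\erm^{-R(y_1+\Theta)}]$, where
\[
\Theta:=-\frac{1+r}2z^2T+\sigma^\circ(z-\lambda)W^\circ_T-(rz+\lambda)\int_0^T\zeta_t\drm t+\sigma^\circ\int_0^T\zeta_t\drm W^\circ_t+\frac{1-r}2\int_0^T\zeta_t^2\drm t.
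\]
The producer's payoff per consumer is
\begin{equation}\label{eq:slopepay}
zT-y_1-\E\int_0^T\zeta_t^2\drm t-\frac R2\sigma_N^2\int_0^T\E\big[(k_sI_s-\lambda)^2\big]\drm s.
\end{equation}
\end{lemma}

\begin{proof}
Let the others play $Z:=z+\zeta$. Then $\drm\overline X_t=\zeta_t\drm t+\sigma^\circ\drm W^\circ_t+\sigma_N\drm B_t$, where $B$ is a Brownian motion independent of $(X^i,W^\circ)$, whatever consumer $i$ does. Hence $\widehat\zeta_t=\zeta_t+\sigma_N\int_0^tk_s\Phi(s,t)\drm B_s$. Since $\Phi(s,t)=\Phi(0,t)/\Phi(0,s)$ and $\langle B,X^i\rangle=0$, an integration by parts gives
\[
\xi^i=F+\sigma_N\int_0^T(k_sI_s-\lambda)\drm B_s+\frac R2\sigma_N^2\int_0^T(k_sI_s-\lambda)^2\drm s,
\]
where
\[
F:=y_1+\int_0^TZ_t\drm\widetilde X^i_t-\lambda\Big(\int_0^T\zeta_t\drm t+\sigma^\circ W^\circ_T\Big).
\]
Given $(X^i,W^\circ)$, the integral against $B$ is a centred Gaussian variable, and the last term of $\xi^i$ is exactly its risk premium. So $\E[\erm^{-R\xi^i}|X^i,W^\circ]=\erm^{-RF}$, and the consumer behaves as if he were paid $F$. Now
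\[
\int_0^TZ_t\drm\widetilde X^i_t-C_T=\int_0^T\Big(\frac{Z_t^2}2-zZ_t-\frac{(a^i_t-Z_t)^2}2\Big)\drm t+\int_0^TZ_t\big(\sigma\drm W^i_t+\sigma^\circ\drm W^\circ_t\big).
\]
The law of $(W^i,W^\circ)$ does not depend on his strategy, and $Z$ is a function of $W^\circ$. So $a^i=Z$ is optimal. Integrating out $W^i$ subtracts $\frac r2\int_0^TZ_t^2\drm t$, and expanding $Z=z+\zeta$ yields $y_1+\Theta$. Finally $\E[X^i_T]=zT$ and $\E[F]=y_1+\E\int_0^T\zeta_t^2\drm t$, which gives \eqref{eq:slopepay}.
\end{proof}

\subsection{Proof of the upper bounds}

\emph{Linear contracts.} The same pathwise argument shows that, in an admissible equilibrium of a linear contract, $a^i=Z^{ii}$. With the participation constraint saturated, the producer gets from consumer $i$
\[
-y_0+\int_0^T\bigg(Z^{ii}-\frac{1+r}2(Z^{ii})^2-\frac R2\Big[\sigma^2\sum_{j\ne i}(Z^{ij})^2+(\sigma^\circ)^2\Big(\sum_jZ^{ij}\Big)^2\Big]\bigg)\drm t.
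\]
For fixed $Z^{ii}$, the minimum of the square bracket is $\omega_N(Z^{ii})^2$. This gives the formula for $V_N^{\rm lin}$, and $V^\circ-V_N^{\rm lin}$ is of exact order $T/N$. The optimum is \eqref{eq:slope} with $k=0$ and
\begin{equation}\label{eq:linopt}
z=\frac1{1+r+R\omega_N},\qquad\lambda=\frac{z(\sigma^\circ)^2}{(\sigma^\circ)^2+\sigma_N^2}\in(0,z).
\end{equation}

\emph{Strict improvement.} Keep \eqref{eq:linopt}, and take for $k$ a small positive constant, so that $\zeta=k\sigma^\circ W^\circ$. Then $\Theta=\Theta_0+k\Theta_1+k^2\Theta_2$, with
\[
\Theta_0=\text{const}+\sigma^\circ(z-\lambda)W^\circ_T,\qquad\Theta_1=-(rz+\lambda)\sigma^\circ\int_0^TW^\circ_t\drm t+(\sigma^\circ)^2\int_0^TW^\circ_t\drm W^\circ_t.
\]
Both $\Theta_1$ and $\Theta_2$ are bounded by $C(1+\|W^\circ\|_\infty^2)$, so $-R^{-1}\log\E[\erm^{-R\Theta}]$ is smooth near $k=0$. Its derivative at $0$ is the mean of $\Theta_1$ under the probability with density proportional to $\erm^{-R\Theta_0}$. Under this probability $W^\circ$ has drift $-m$, where $m:=R\sigma^\circ(z-\lambda)>0$. The derivative is therefore
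\[
\big((rz+\lambda)\sigma^\circ m+(\sigma^\circ)^2m^2\big)T^2/2>0.
\]
So $y_1$ can be lowered by a positive multiple of $k$. The other terms of \eqref{eq:slopepay} change by $O(k^2)$ only, because $\E[I_s]=0$. This proves $(ii)$.

\medskip
\emph{Logarithmic loss.} Take $z=z^\star$, $\lambda=0$ and $k_t=1/(r(T+1-t))$. Then $\sigma^\circ\drm W^\circ_t=r(T+1-t)\drm\zeta_t$, and It\^o's formula gives
\[
\sigma^\circ W^\circ_T=r\zeta_T+r\int_0^T\zeta_t\drm t,\qquad\sigma^\circ\int_0^T\zeta_t\drm W^\circ_t=\frac r2\zeta_T^2+\frac r2\int_0^T\zeta_t^2\drm t-\frac{(\sigma^\circ)^2}{2r}\log(1+T).
\]
The terms in $\int_0^T\zeta_t\drm t$ cancel in $\Theta$, and
\[
\Theta=-\frac{z^\star T}2+\frac r2(\zeta_T+z^\star)^2+\frac12\int_0^T\zeta_t^2\drm t-\frac r2(z^\star)^2-\frac{(\sigma^\circ)^2}{2r}\log(1+T).
\]
The participation constraint thus holds, even conditionally on the weather, for
\[
y_1:=y_0+\frac{z^\star T}2+\frac r2(z^\star)^2+\frac{(\sigma^\circ)^2}{2r}\log(1+T).
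\]
Next, $\E[\zeta_t^2]\le C/(T+1-t)$. Since $0\le\Phi\le1$,
\[
\|I_s\|_{L^2}\le\int_s^T\|\zeta_t\|_{L^2}\drm t+C\sqrt{T-s}\le C\sqrt{T+1-s}.
\]
The last two terms of \eqref{eq:slopepay} are therefore at most $C\log(1+T)$ in absolute value, and $V^\circ-V_N\le C+C\log(1+T)$. For $T\le1$, the bound $CT/N$ is already at most $C\log(1+T)$. This proves the upper bound in $(i)$.\qed

\medskip
\textbf{Interpretation of the contract.} The logarithmic contract gives the others' output the weight $k_sI_s$, which is zero on average. A consumer keeps the windfall of good weather. However, good weather raises the others' output, and with it his own slope. He then bears more idiosyncratic risk for the rest of the period, and this offsets the windfall in certainty--equivalent terms. The quadratic term compensates him for being exposed to the others' noise. It is large only on paths far from the recommended one, which matter a great deal to a consumer with exponential utility and very little to the producer. The argument uses the privacy of the meters, since he must not observe that noise.

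\section{Extension to a risk--averse producer}\label{sec:averse}

We return to the model of Section \ref{sec:model}, and restrict all contracts to be bounded. Let $U_P$ be concave and non--decreasing, with $|U_P(x)|\le C\erm^{C|x|}$, and set
\[
V^U_N:=\sup\E\bigg[U_P\bigg(\frac1N\sum_{i=1}^N\big(G(X^i)-\xi^i\big)\bigg)\bigg],\qquad
V^U_\infty:=\sup\E\bigg[U_P\bigg(\sum_kp_k\E^{\P_k}\big[G(X)-\xi^\circ_k\big|W^\circ\big]\bigg)\bigg].
\]
The second supremum is over finite families of weather contracts $\xi^\circ_k$, admissible best responses $\P_k$ and probability weights $p_k$. This is the criterion of \cite[Sections 2.5 and 6.1]{EHMP}, except that the continuum may be split into finitely many groups with different contracts.

\begin{proposition}\label{prop:averse}
We have $V^U_N\le V^U_\infty$ for all $N$, and $V^U_N\to V^U_\infty$.
\end{proposition}

\begin{proof}
For the inequality, apply Jensen's inequality given $W^\circ$, and use $\E[\xi^i|W^\circ]\ge\E[\overline\xi{}^i|W^\circ]$ with $\overline\xi{}^i$ as in \eqref{eq:xibar}.

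Conversely, fix a finite family, and allot its contracts to $N$ consumers in proportions tending to $(p_k)$. Each exponential moment of $G(X)$ is bounded uniformly over strategies. By the law of large numbers given $W^\circ$, the utility that the producer would get from these weather contracts converges to the criterion of the family.

Now fix $N\ge2$, and replace each weather contract by the reporting contract built on it, with the same $\tau$, $\pi$ and $\Lambda$. Theorem \ref{thm:game}$(i)$ only requires the others to be compliant and truthful. So there is an admissible equilibrium in which $W^\circ$ and the stopped meters have the same joint law as under the weather contracts. Let $G_\tau$ be the part of $G$ accrued before $\tau$. In both situations, the producer's payoff from consumer $i$ differs from $G_\tau(X^i)-Y^i(X^i,W^\circ)$ by a term which tends to $0$ in probability as $T_1\uparrow T$, $L\uparrow\infty$ and $\eps\downarrow0$. For reporting contracts this follows from \eqref{eq:pay}. For weather contracts it follows from \eqref{eq:Y} and martingale convergence, since $\Fc_T=\bigvee_{t<T}\Fc_t$. The uniform exponential moments allow us to pass to the limit. Hence $V^U_N$ is at least the utility from the weather contracts.
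\end{proof}

\section{Conclusion}\label{sec:conclusion}

For a risk--neutral producer whose customers see the weather and control their volatility, the mean--field value of \cite{EHMP} is the exact value of every pool of at least two consumers. Without volatility control, the size of the pool does matter, but comparing a consumer with the average of the others is not the best way to use it.

These results have limits. Consumers observe the weather exactly, their dynamics do not interact, and they do not collude. Reporting contracts rely on continuous observation of the meters, and we make no claim that the suprema are attained. The equilibrium of Lemma \ref{lem:slope} is not shown to be unique. Finally, the bounds of Theorem \ref{thm:drift} are sharp in $N$ for fixed $T$, and in $T$ for fixed $N$. The order of the loss when both are large remains open.

\appendix
\section{Technical proofs}

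\subsection{Proof of Lemma \ref{lem:stop}}\label{app:stop}

A strategy is a solution of a martingale problem for $(X,W^\circ)$ with bounded coefficients. Let $(\Q_\omega)$ be a regular conditional distribution of $\P^\star$ given $\Fc_\tau$. By \cite[Theorem 1.2.10]{SV}, there is $\Omega_0\in\Fc_\tau$ of full $\P^\star$--measure such that, for $\omega\in\Omega_0$, $\Q_\omega$ continues the path $\omega$ from $\tau(\omega)$ and solves the martingale problem with the control $\nu^\star$ of $\P^\star$. For $\omega\notin\Omega_0$, redefine $\Q_\omega$ as the law of the continuation with constant control $u_0$. It is measurable in $\omega$ by Assumption \ref{ass}$(iii)$. After $\tau$, let $\overline\nu$ be $\nu^\star$ on $\Omega_0$ and $u_0$ elsewhere, and set
\[
Y(\omega):=-\frac1R\log\E^{\Q_\omega}\bigg[\exp\bigg(-R\xi^\circ+R\int_\tau^Tc(t,X,\overline\nu_t)\drm t\bigg)\bigg].
\]
Given a strategy $(\nu,\P)$, let $\P'$ be the concatenation of $\P$ and $(\Q_\omega)$ at $\tau$, with control $\nu$ up to $\tau$ and $\overline\nu$ afterwards. It is a strategy by \cite[Theorem 6.1.2]{SV}. Conditioning on $\Fc_\tau$ gives \eqref{eq:stop}, and the other claims are immediate.\qed

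\subsection{Proof of Lemma \ref{lem:score}}\label{app:score}

By linearity we may take $q=\P(\cdot|w)$, with $\P$ compliant.

\medskip
\emph{Step 1: $p_n(W^\circ):=\P[\tau\le s_n|W^\circ]$ is a.s.\ positive.} Choose $m$ with $t:=T_1/m\le s_n$. It is enough to show that $\Gamma:=\{\P[X_t>mL|W^\circ]=0\}$ is negligible. For $\alpha>0$, let $\P_\alpha:=\mathcal E(\alpha M)_T\cdot\P$. Under $\P_\alpha$, the process $W^\circ$ is still a Brownian motion. The drift of $X$ is at least $\alpha\inf\Sigma-\|b\|_\infty$, and its quadratic variation is bounded. So $\P_\alpha[X_t\le mL]\to0$ as $\alpha\to\infty$. Since $\Gamma\cap\{X_t>mL\}$ is negligible for $\P$, hence for $\P_\alpha$,
\[
\P[\Gamma]=\P_\alpha[\Gamma]\le\P_\alpha[X_t\le mL]\longrightarrow0.
\]

\emph{Step 2: the expected score.} For real $\lambda$, the process
\[
\mathcal M_t:=\exp\Big(\mathrm i\lambda(M_t-M_{s_n})+\frac{\lambda^2}2\big(\langle M\rangle_t-\langle M\rangle_{s_n}\big)\Big),\qquad t\ge s_n,
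\]
is a bounded martingale orthogonal to $W^\circ$. A bounded function $\varphi(W^\circ)$ is a constant plus a stochastic integral against $W^\circ$, so $\mathcal M_t\,\E^\P[\varphi(W^\circ)|\Fc_t]$ is a martingale. It follows that $\E^\P[\mathbf 1_{\{\tau\le s_n\}}\mathcal M_{t_n}|W^\circ]=p_n(W^\circ)$.

On $\{\tau\le s_n\}$, the consumer plays $u_0$ on $[s_n,t_n]$. Hence
\[
\Delta_n(X)=M_{t_n}-M_{s_n}+\sigma^\circ_0(W^\circ_{t_n}-W^\circ_{s_n}),\qquad v_n(X)=\langle M\rangle_{t_n}-\langle M\rangle_{s_n}.
\]
Write the cosine in $\Lambda$ as the real part of an exponential, from which $\widetilde w$ factors out. By Fubini's theorem, for a.e.\ $w$ and all $\widetilde w$,
\[
\overline\Lambda_q(\widetilde w,w)=c_0\sum_{n\ge1}2^{-n}p_n(w)\int_0^1\Big(1-\cos\big(\lambda\sigma^\circ_0[(w-\widetilde w)_{t_n}-(w-\widetilde w)_{s_n}]\big)\Big)\drm\lambda.
\]
This is non--negative. By Step 1, it vanishes exactly when all the increments in square brackets do. Both paths are continuous and start from $0$, so this means that $\widetilde w=w$ on $[0,T_1]$.\qed

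\subsection{A first--order condition}

The next lemma is a version of the usual martingale argument \cite{HM87,CPT}, which needs no martingale representation property. It holds both in the model of Section \ref{sec:model} and in that of Section \ref{sec:drift}, where $M=\sigma W$.

\begin{lemma}\label{lem:foc}
Let $(\nu,\P)$ be an admissible best response to a weather contract $\xi^\circ$, with certainty equivalent $y$. There is a predictable process $Z$ such that
\begin{enumerate}
\item $\frac R2\E^\P\int_0^TZ_t^2\drm\langle M\rangle_t\le\E^\P[\xi^\circ-C_T]-y$;
\item $\E^\P[\erm^{-RD}]\le1$, where $D:=\xi^\circ-y-C_T-\int_0^TZ_t\drm M_t-\frac R2\int_0^TZ_t^2\drm\langle M\rangle_t$;
\item if a predictable control $\nu'$ gives the same $\Sigma$ and $\sigma^\circ$ as $\nu$, if $b(\nu')-b(\nu)$ is bounded, and if $Z(b(\nu')-b(\nu))>c(\nu')-c(\nu)$ wherever $\nu'\ne\nu$, then $\nu'=\nu$ a.e.
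\end{enumerate}
\end{lemma}

\begin{proof}
We work in the augmented filtration. Its predictable processes coincide a.e.\ with predictable processes of the canonical one. The martingale $\mathcal U_t:=\E^\P[\erm^{-R(\xi^\circ-C_T)}|\Fc_t]$ is positive, with mean $\erm^{-Ry}$. Define $Z$ by $\drm\langle\mathcal U^c,M\rangle_t=-R\,\mathcal U_{t-}Z_t\drm\langle M\rangle_t$, where $\mathcal U^c$ is the continuous martingale part of $\mathcal U$. By It\^o's formula,
\[
\mathcal U':=\erm^{Ry}\,\mathcal U\big/\mathcal E\Big(-R\int_0^\cdot Z_t\drm M_t\Big)
\]
is a positive local martingale with $\E^\P[\mathcal U'_0]=1$. Since $\mathcal U'_T=\erm^{-RD}$, this gives $(ii)$.

If $\vartheta$ is a stopping time for which $\int_0^\vartheta Z_t^2\drm\langle M\rangle_t$ is bounded, Jensen's inequality, used twice, gives
\[
-R\,\E^\P[\xi^\circ-C_T]\le\E^\P[\log\mathcal U_\vartheta]\le-Ry-\frac{R^2}2\E^\P\int_0^\vartheta Z_t^2\drm\langle M\rangle_t.
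\]
Monotone convergence yields $(i)$.

For $(iii)$, let $\chi:=b(\nu')-b(\nu)$ and $\Gamma:=\mathcal E(\int_0^\cdot(\chi/\Sigma)\drm M)$. Let $\nu'$ revert to $\nu$ as soon as $\Gamma$ reaches $2$. If $\nu'$ differed from $\nu$ on a set of positive measure, it still does, since $\Gamma=1$ as long as the two controls coincide. By Girsanov's theorem, $(\nu',\Gamma_T\cdot\P)$ is a strategy. Its utility is $-\E^\P[\Pi_T]$, where
\[
\Pi_t:=\Gamma_t\,\mathcal U_t\exp\Big(R\int_0^t\big(c(\nu')-c(\nu)\big)\drm s\Big).
\]
The positive process $\Pi$ has drift $R\Pi(c(\nu')-c(\nu)-Z\chi)$, which is negative where $\nu'\neq\nu$ and zero elsewhere. Unless $\nu'=\nu$ a.e., we get $\E^\P[\Pi_T]<\E^\P[\mathcal U_0]$, which contradicts optimality.
\end{proof}

\subsection{Proof of Proposition \ref{prop:linear}}\label{app:linear}

Call $V$ the right--hand side of the formula. Take a weather contract with an admissible best response $\nu=(a,\beta)$. Apply Lemma \ref{lem:foc}$(iii)$ to the control with the same $\beta$ whose first component maximises $-Za\cdot\mathbf 1_d-c(a,\beta)$. This gives $a^k=\rho^k(Z^-\wedge A_{\max})$. Moreover,
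\[
\E[G(X)]=\delta Tx_0-\E\int_0^T\Big(\delta(T-t)a_t\cdot\mathbf 1_d+\frac\theta2\big(\Sigma(\beta_t)+(\sigma^\circ)^2\big)\Big)\drm t.
\]
Together with Lemma \ref{lem:foc}$(i)$, this shows that $V^\circ\le V$.

Conversely, the minimum over $z$ may be restricted to $[-A_{\max},0]$, where $h$ is continuous in $t$ uniformly in $(z,\beta)$. So there is a step function $z_t$ for which $\int_0^T\min_\beta h(t,z_t,\beta)\drm t$ is as close as we like to the integral in $V$. Let
\[
\mathcal H_t(a,\beta):=c(a,\beta)+z_ta\cdot\mathbf 1_d+\frac12(\theta+Rz_t^2)\Sigma(\beta).
\]
By strict convexity, $\mathcal H_t$ has a unique minimiser $u^\star_t$. Following \cite{EHMP}, set
\[
\mathcal Y_t:=y_0+\int_0^tz_s\drm(X_s-\sigma^\circ W^\circ_s)-\frac\theta2\big(\langle X\rangle_t-(\sigma^\circ)^2t\big)+\int_0^t\mathcal H_s(u^\star_s)\drm s.
\]
For $n>|y_0|$, let $\vartheta$ be the first time at which $|\mathcal Y|$ reaches $n$, capped at $T$. Let $\xi^\circ:=\mathcal Y_\vartheta$, modified on a set that is null for all strategies so as to be bounded by $n$. Under any strategy,
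\[
\erm^{-R(\xi^\circ-C_T)}=\erm^{-Ry_0}\,\mathcal E\Big(-R\int_0^\cdot z\,\drm M\Big)_\vartheta\exp\bigg(R\int_0^\vartheta\big(\mathcal H_t(\nu_t)-\mathcal H_t(u^\star_t)\big)\drm t+R\int_\vartheta^Tc(\nu_t)\drm t\bigg).
\]
The stochastic exponential has mean $1$. So the only best response is to play $u^\star$ until $\vartheta$ and $u_0$ afterwards. This determines the law of $(X,W^\circ)$, and the certainty equivalent is $y_0$. As $n\to\infty$, the producer's payoff tends to $V$ with $\min_{z,\beta}h$ replaced by $\min_\beta h(t,z_t,\beta)$. Thus $V^\circ=V$, and this value is approached by bounded weather contracts with a unique best response. Theorem \ref{thm:main} gives both claims.\qed

\subsection{Proof of the lower bound in Theorem \ref{thm:drift}}\label{app:lower}

All constants below depend only on $(R,\sigma,\sigma^\circ)$. Fix a contract for $N$ consumers and an admissible equilibrium, with efforts $a^j$ and certainty equivalents $y^j$. Write $\zeta^j:=a^j-z^\star$ and $\widetilde X^j_t:=X^j_t-z^\star t$.

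\medskip
\emph{Step 1: decomposition of the loss.} Apply Lemma \ref{lem:foc} to the weather contract $\overline\xi{}^j$ of \eqref{eq:xibar}. Part $(iii)$, with $a^j$ moved towards $Z$ by at most $1$, gives $Z=a^j$. By part $(ii)$ and the definition of $\overline\xi{}^j$,
\begin{equation}\label{eq:D}
D^j:=\xi^j-y^j-\frac{1+r}2\int_0^T(a^j_t)^2\drm t-\sigma\int_0^Ta^j_t\drm W^j_t\quad\text{satisfies}\quad\E\big[\erm^{-RD^j}\big]\le1.
\end{equation}
Let $\phi(u):=u+(\erm^{-Ru}-1)/R$, so that $\phi(u)\ge C^{-1}\min(u^2,|u|)$. By \eqref{eq:D}, $\E[D^j]\ge\E[\phi(D^j)]\ge0$. Taking expectations in the definition of $D^j$,
\[
\ell_j:=\frac{z^\star T}2-y_0-\E[X^j_T-\xi^j]=(y^j-y_0)+\frac{1+r}2\E\int_0^T(\zeta^j_t)^2\drm t+\E[D^j].
\]
The three terms are non--negative. Therefore
\begin{equation}\label{eq:small}
\E\int_0^T(\zeta^j_t)^2\drm t\le2\ell_j,\qquad\E|D^j|\le C\big(\ell_j+\sqrt{\ell_j}\big).
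\end{equation}
The same computation for a weather contract gives $V^\circ\le z^\star T/2-y_0$. Equality is achieved by a constant plus $z^\star(X_T-\sigma^\circ W^\circ_T)$. In the continuum it is achieved by a constant plus $z^\star(X_T-\int x_T\,m(\drm x))$, where $m$ is the conditional law of the others. This proves the formula for $V^\circ$ and $V_\infty$.

Set $\Lc:=\sum_j\ell_j$, and choose $i$ with $\ell_i\le\Lc/N$. It remains to show that $\Lc\ge c_1\log(1+T)$.

\medskip
\emph{Step 2: a good contract is a good estimator.} Substitute $a^i=z^\star+\zeta^i$ in \eqref{eq:D}, and use $1-z^\star=rz^\star$. This gives
\[
\xi^i=y^i+\frac{z^\star T}2+z^\star\widetilde X^i_T-z^\star\Xi+\Big[\frac{1+r}2\int_0^T(\zeta^i_t)^2\drm t+\sigma\int_0^T\zeta^i_t\drm W^i_t+D^i\Big],\qquad\Xi:=\sigma^\circ W^\circ_T-r\int_0^T\zeta^i_t\drm t.
\]
The payment $\xi^i$ is a function of the meters. By \eqref{eq:small}, $\Xi$ is therefore within $C(\ell_i+\sqrt{\ell_i})$, in $L^1$, of a function of $\widetilde X:=(\widetilde X^1,\dots,\widetilde X^N)$.

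\medskip
\emph{Step 3: the part of the weather that the meters miss.} Let $s^2:=\sigma^2+N(\sigma^\circ)^2$ and
\[
B:=\frac1s\Big(\sigma W^\circ-\sigma^\circ\sum_jW^j\Big),\qquad B':=B-\int_0^\cdot\Big(\frac{\sigma^\circ}{\sigma s}\sum_j\zeta^j_t+\frac{rs}{\sigma\sigma^\circ}\zeta^i_t\Big)\drm t.
\]
Then $B$ is a standard Brownian motion, independent of the martingale parts $\sigma W^j+\sigma^\circ W^\circ$ of the meters. A direct computation gives
\[
\Xi=\frac{(\sigma^\circ)^2}{s^2}\sum_j\widetilde X^j_T+\frac{\sigma\sigma^\circ}sB'_T.
\]
Since $s^2\le CN$ and $\ell_i\le\Lc/N$, Step 2 provides a real Borel function $\psi$ such that
\begin{equation}\label{eq:est}
\E\big|B'_T-\psi(\widetilde X)\big|\le C\big(\Lc+\sqrt\Lc\big).
\end{equation}

\emph{Step 4: entropy.} Let $\mathbf P$ be the law of $(\widetilde X,B')$, and $\mathbf P_0$ the law of its martingale part. We use F\"ollmer's inequality \cite[Proposition 1]{Lehec}: if an adapted drift $u$ is added to a Brownian motion, the relative entropy of the resulting law with respect to the Wiener measure is at most $\frac12\E\int_0^T|u_t|^2\drm t$. The covariance matrix of the meters dominates $\sigma^2\mathrm I_N$. Using also $(\sum_j\zeta^j)^2\le N\sum_j(\zeta^j)^2$, $s^2\geq N(\sigma^\circ)^2$ and \eqref{eq:small}, we obtain
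\[
\mathsf H:=\mathsf H(\mathbf P|\mathbf P_0)\le C\,\E\int_0^T\Big(\sum_j(\zeta^j_t)^2+N(\zeta^i_t)^2\Big)\drm t\le C\Lc.
\]
Let $\varrho$ be any number larger than twice the right--hand side of \eqref{eq:est}, and let $E:=\{|B'_T-\psi(\widetilde X)|\le\varrho\}$. Markov's inequality gives $\mathbf P[E]\ge1/2$. Under $\mathbf P_0$, the variable $B'_T$ is Gaussian with variance $T$ and independent of $\widetilde X$, so $\mathbf P_0[E]\le\varrho/\sqrt T$. The entropy inequality
\[
\mathbf P[E]\log\big(1/\mathbf P_0[E]\big)\le\mathsf H+\log2
\]
gives $\mathbf P_0[E]\ge\erm^{-2\mathsf H}/4$. Hence $\sqrt T\le C(\Lc+\sqrt\Lc)\erm^{C\Lc}$. Enlarging $C$ at each step, we get $T\le C\Lc\,\erm^{C\Lc}\le\erm^{C\Lc}-1$. Thus $\Lc\ge c_1\log(1+T)$. The loss per consumer is $\Lc/N$, which ends the proof.\qed

\end{document}
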